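# The droplet of the elliptic Ginibre potential with a point charge at an arbitrary position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium measure of the elliptic Ginibre potential with a point charge at any $p\in\mathbb C$, in all topological phases. The two-component droplet was previously known only for $p=0$, and the phase diagram only for real $p$. For imaginary $p$ we obtain the two-component droplet in closed form. Off the coordinate axes we find droplets with a cusp of type $(5,2)$.

## 1. Introduction

Fix $0<\tau<1$, $c>0$ and $p\in\mathbb C$, and let
$$Q(z)=\frac{|z|^2-\tau\operatorname{Re}z^2}{1-\tau^2}-2c\log|z-p| .$$
The probability measure minimising $\iint\log\frac1{|z-w|}\,d\mu\,d\mu+\int Q\,d\mu$ is $(1-\tau^2)^{-1}1_K\,dA$, where $dA=dx\,dy/\pi$. The problem is to find its support $K$, the *droplet*. Put
$$t=1-\tau^2,\qquad q=ct,\qquad T=(1+c)t,\qquad \Omega=\widehat{\mathbb C}\setminus K,$$
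$$D=\{|z-p|^2<q\},\qquad E=\{|z-\tau\bar z|^2\le tT\}.$$

**Known results.**

- Balogh, Bertola, Lee and McLaughlin [1] solved the case $\tau=0$.
- Byun [2, Theorem 1.1] solved the case $p=0$, treating two components by the substitution $z\mapsto z^2$. He proved that $K=E\setminus D$ whenever $D\subset E$ [2, Proposition 2.1]. He also indicated the form of the conformal map when $K$ is assumed simply connected.
- Byun and Yoo [3] have the strongest result known to me. For **real** $p$ they find the parameter regions of the three topological phases, and they describe $K$ in the two **connected** phases. The free energy expansion of Byun, Yang and Yoo [4] covers the same cases.
- The bounds of Lee and Makarov [8] restrict the topology of $K$ for every $p$. See [9] for related bounds on singular points.

**New results.** We remove both restrictions of [3].

1. Theorem 2 gives the two-component droplet for every $p\in\mathbb C$. Corollary 3 is the real case left undetermined in [3]. Corollary 4 extends the two-component formula of [2] to all imaginary $p$, in closed form.
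2. Theorem 5 gives the simply connected droplet and its exact parameter range for every $p\in\mathbb C$. With Theorem 1, this completes the phase diagram.
3. Theorem 5 also classifies the critical simply connected droplets. They include $(5,2)$-cusps, which do not occur for real $p$.
4. Theorem 1 gives one quartic equation for $K$ in all phases.

The Schottky double, and the counting of special points by the genus formula and by indices, come from Gustafsson [5, 6] and Sakai [11]. The rational map in Theorem 5 is the complex form of the one in [2, 3].

## 2. Results

For a suitable constant, the function
$$H(z)=tQ(z)-\int_K\log|z-\zeta|^2\,dA(\zeta)-\text{const}$$
is nonnegative and vanishes on $K$. A zero of $H$ outside $K$ is called an *outpost*.

**Theorem 1.** *Exactly one of the following holds.*

- *Phase I: $D\subset E$ and $K=E\setminus D$.*
- *Phase II: $K$ and $\Omega$ are both connected.*
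- *Phase III: $K$ consists of two disjoint closed Jordan domains with real-analytic boundaries, and there is no outpost.*

*In every phase there is a real affine function $\ell$ on the plane such that*
$$\operatorname{int}K=\Big\{z:\ \big(|z-p|^2-q\big)\big(|z-\tau\bar z|^2-tT\big)+\ell(z)<0\Big\}.\tag{1}$$

### Two components

A *datum* consists of

- a number $\Lambda$ with $|\Lambda|=1$;
- a set $J=[e_1,e_2]\cup[e_3,e_4]$ with $e_1<e_2<e_3<e_4$ and $\sum e_j=0$;
- a point $b\in\mathbb C\setminus J$.

Let $Y(\xi)=\sqrt{\prod(\xi-e_j)}$ on $\mathbb C\setminus J$, with $Y=\xi^2-d+O(1/\xi)$ and $d=\frac14\sum e_j^2$. Thus $Y<0$ on $(e_2,e_3)$. Put
$$\lambda=\Lambda+\tau\bar\Lambda,\qquad \nu=\Lambda-\tau\bar\Lambda,\qquad z_0=\frac{(1+\tau^2)\nu\bar b+2\tau\bar\nu b}{1-\tau^2},$$
$$f(\xi)=\lambda\xi+\nu\,\frac{Y(\xi)-Y(\bar b)}{\xi-\bar b}+z_0,\qquad g(\xi)=\bar\lambda\xi-\bar\nu\,\frac{Y(\xi)+Y(b)}{\xi-b}+\bar z_0.\tag{2}$$
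The datum is *regular* if $f'$ has no zero in $\mathbb C\setminus J$ or on either side of the two open slits. Consider the algebraic equations
$$\begin{gathered}f(b)=p,\qquad -2\bar\nu\,Y(b)f'(b)=q,\\ -2\Lambda\big[\bar\nu\,(b^2-d+Y(b))+\tau\nu\,(\bar b^2-d-Y(\bar b))\big]=T,\end{gathered}\tag{3}$$
and the period condition
$$\operatorname{Re}\int_{e_2}^{e_3}(g\,df-f\,dg)=0.\tag{4}$$
When (3) holds, the left side of (4) does not depend on the path in $\mathbb C\setminus(J\cup\{b\})$.

**Theorem 2.** *Phase III holds if and only if some regular datum satisfies (3) and (4). This datum is unique up to $(\Lambda,J,b)\mapsto(-\Lambda,-J,-b)$, and $f$ maps $\widehat{\mathbb C}\setminus J$ conformally onto $\Omega$.*

Global univalence and the variational inequality are conclusions here, not hypotheses. On the axes, regularity can be dropped as well.

**Corollary 3.** *Let $p\in\mathbb R$ and $\sigma=\frac{1-\tau}{1+\tau}$. Phase III holds if and only if there are $e_1<e_2<b<e_3<e_4$ with $\sum e_j=0$ such that*
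$$p=2(1+\tau)b+(1-\tau)Y'(b),\qquad c=-Y(b)\big(2+\sigma Y''(b)\big),\qquad 1+c=2d-2b^2-2\sigma Y(b),$$
$$\operatorname{Re}\int_{e_2}^{e_3}\frac{Y(\xi)}{\xi-b}\Big(1+\frac{\sigma Y(b)}{(\xi-b)^2}\Big)d\xi=0,$$
*where the path lies in the upper half-plane. The solution is unique, and $\partial K$ consists of the points*
$$(1+\tau)(\xi+b)+(1-\tau)\,\frac{|Y(b)|\pm i|Y(\xi)|}{\xi-b},\qquad \xi\in J.$$

**Corollary 4.** *Let $p=is$ with $s\in\mathbb R$. Phase III holds if and only if*
$$|s|<\sqrt{\tfrac{2\tau}{1+\tau}}\,\Big(\sqrt{\tau(1+2c)}-1\Big).\tag{5}$$
*In that case $K=\{x+iy:\ \big||x|-M(y)\big|\le N(y)\}$, where*
$$M(y)=\sqrt{\tfrac{(1+\tau)(1+2c)}2-\big(\tfrac{y}{1-\tau}-\tfrac s2\big)^2},\qquad N(y)=\sqrt{\tfrac{\tau(1+\tau)}2-\big(\tfrac{\tau y}{1-\tau}+\tfrac s2\big)^2},$$
*and $y$ ranges over the interval on which $N$ is real.*

For $s=0$, condition (5) is Byun's condition $\tau>1/(1+2c)$.

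### The simply connected phase

Let $\mathbb D$ be the unit disc. For $0<|a|<1$ and $k>0$ put
$$\kappa=\frac{ka^2}{1-\tau a^2},\qquad \eta=\frac{|\kappa|}{1-|a|^2},\qquad q_0=k+\eta^2,\qquad T_0=1-\tau^2+k+2\tau\operatorname{Re}\kappa,$$
$$F(u)=\frac1u+\tau u-\frac{\kappa u}{1-au}-\frac{\kappa/a+\tau\bar\kappa/\bar a}{1-\tau^2}.$$
Write $L(x)=x-1-\log x$ and $B=(u-\bar a)/(1-au)$. Define $h=h_0+kh_1+k^2h_2$ on $\overline{\mathbb D}$ by
$$\begin{aligned}h_0&=L(|u|^{-2})+\tau^2L(|u|^2)-\tau(1-|u|^2)^2\operatorname{Re}u^{-2},\\ kh_1&=(k+2\tau\operatorname{Re}\kappa)\log|u|^2-k\log|B|^2+2(1-|u|^2)\operatorname{Re}\frac{\kappa\,(\tau-1/(a\bar u))}{1-au},\\ k^2h_2&=\eta^2L(|B|^2).\end{aligned}\tag{6}$$
The functions $h_j$ do not depend on $k$. For $|\omega|=1$ let
$$\gamma(\omega)=a\omega+\frac1{a\omega}+\frac{\kappa\,\omega}{a(1-\tau\omega^2)}.$$
Call $\omega$ an *obstruction* if

- $\gamma(\omega)\in[0,2]$, or
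- $\gamma(\omega)=\rho+1/\rho$ with $0<\rho<1$, and $h(\rho\omega)\le0$.

The equation $\operatorname{Im}\gamma=0$ is a cubic in $\omega^2$. So, up to sign, there are at most three candidates to test.

**Theorem 5.** *For each $a$ there is a least $k=k_*(a)>0$ at which an obstruction exists.*

*(a) If $0<k\le k_*(a)$, then $T_0>q_0$. With $r=\sqrt{t/(T_0-q_0)}$, the formulas*
$$c=\frac{q_0}{T_0-q_0},\qquad p=rF(\bar a)$$
*define a bijection from $\{(a,k):0<|a|<1,\ 0<k\le k_*(a)\}$ onto the set of $(c,p)$ in Phase II. The function $rF$ maps $\mathbb D$ conformally onto $\Omega$.*

*(b) If $k<k_*(a)$, then $\partial K$ is a real-analytic Jordan curve and there is no outpost.*

*(c) If $k=k_*(a)$, the obstruction $\omega$ is unique up to sign. Put $\gamma_*(a)=\gamma(\omega)$. There is exactly one degeneracy. It is an outpost if $\gamma_*>2$, a tacnode of $\partial K$ if $\gamma_*<2$, and a $(5,2)$-cusp of $\partial K$ if $\gamma_*=2$.*

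*(d) The functions $k_*$ and $\gamma_*$ are continuous. For real $a$ we have $\gamma_*>2$. For imaginary $a$ we have $\gamma_*=0$ and $k_*=(1-\tau)(1-|a|^2)(1+\tau|a|^2)/|a|^2$. Hence every path in $\mathbb D\setminus\{0\}$ from the real to the imaginary axis contains an $a$ whose critical droplet has a $(5,2)$-cusp. The corresponding $p$ lies on neither axis.*

Phase III is the complement of this parametrised set and of the set where $D\subset E$.

## 3. Reduction to a quartic curve

We use two standard facts.

**(F1)** We have $p\notin K$. The conditions that $H\ge0$ everywhere and $H=0$ on $K$ characterise the equilibrium measure of a given mass [7, 10].

**(F2)** The set $\Omega$ is a finite union of quadrature domains [8, §3]. In particular, $K$ is the closure of its interior, and $\partial K$ consists of finitely many analytic curves with at most finitely many cusps and double points [5, 12].

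The function $H$ is $C^1$ away from $p$, and
$$\partial H=\bar z-S(z),\qquad S(z)=\tau z+\frac q{z-p}+C_K(z),\qquad C_K(z)=\int_K\frac{dA(\zeta)}{z-\zeta}.$$
So $S(z)=\bar z$ on $K$, and $H$ is strictly subharmonic on $\Omega\setminus\{p,\infty\}$.

**Lemma 6.** *Let $K'$ be a compact set with connected complement. Assume it is the closure of its interior and is bounded by finitely many analytic arcs. Let $q'\ge0$, with $p\notin K'$ if $q'>0$. Suppose that a function $H'\ge0$ on the complement satisfies $\partial H'=\bar z-S'$, where $S'-\tau z-q'/(z-p)$ is holomorphic and equals $t'/z+O(z^{-2})$ at infinity. Suppose also that $H'$ and $\partial H'$ tend to $0$ at $\partial K'$.*

*Then $1_{K'}dA$ is the equilibrium measure of mass $t'$ for $W=|z|^2-\tau\operatorname{Re}z^2-2q'\log|z-p|$.*

*Proof.* Extend $H'$ and $\partial H'$ by zero on $K'$. The function $\partial H'-\partial W+C_{K'}$ is continuous, is holomorphic off $\partial K'$, and vanishes at infinity. By the theorems of Morera and Liouville it is zero. Its $1/z$ coefficient shows that $K'$ has mass $t'$. The function $W-\int_{K'}\log|z-\zeta|^2dA-H'$ is continuous and locally constant off $\partial K'$, so it is constant. Apply (F1). ∎

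**Lemma 7.** *At an isolated critical point of a smooth function $G$ with positive Laplacian, the index of $\nabla G$ is $-1$, $0$ or $1$. At a local minimum it is $1$.*

*Proof.* Rotate so that $G_{xx}>0$. Then $\{G_x=0\}$ is a graph over the $y$-axis and meets a small circle twice. Between these two points $\nabla G$ stays in a half-plane, which proves the first claim. At a local minimum, $\nabla G$ points up at the upper crossing and down at the lower one, so the index is $1$. ∎

### Models

Let $\Sigma_+$ be a planar domain whose boundary $\Gamma$ consists of $m$ disjoint analytic Jordan curves $\Gamma_j$. Orient them with $\Sigma_+$ on the right. The Schottky double $\Sigma$ has genus $m-1$ and an antiholomorphic involution $\xi\mapsto\xi^*$ fixing $\Gamma$. Let $\alpha\ne\beta$ be points of $\Sigma_+$.

A *model* with parameters $(p,q,T)$, where $q>0$, is a meromorphic function $f$ on $\Sigma$ with the following properties. It has simple poles at $\alpha,\alpha^*,\beta^*$ and no other poles, and $g(\xi)=\overline{f(\xi^*)}$ satisfies
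$$g=\tau f+T/f+O(f^{-2})\ \text{ at }\alpha,\qquad f(\beta)=p,\qquad \operatorname{Res}_\beta\, g\,df=q.\tag{7}$$
On $\Gamma$ we have $g=\bar f$. The residue theorem and the argument principle give
$$T-q=\frac1{2\pi i}\int_\Gamma\bar f\,df,\qquad \#\{\xi\in\Sigma_+:f(\xi)=z\}=1-\operatorname{wind}(f(\Gamma),z).\tag{8}$$

Put $v=f-\bar g$. The zeros of $v$ in $\Sigma_+$ are the *special points*. The closed form
$$dh=2\operatorname{Re}(\bar v\,df)=d\big(|f|^2-\operatorname{Re}fg\big)-\operatorname{Re}(g\,df-f\,dg)\tag{9}$$
vanishes along $\Gamma$. It has no period around $\beta$, because $q$ is real. So $h$ is single-valued and constant on each $\Gamma_j$. The model is *balanced* if these constants agree, and we then normalise $h=0$ on $\Gamma$. Wherever $z=f$ is a local coordinate, $h$ has gradient $2v$ and positive Laplacian.

Recall that a plane curve singularity with $n$ branches has delta invariant $\delta\ge n(n-1)/2$. If $\delta=1$, it is an ordinary node or an ordinary cusp. If $\delta=2$, it is a tacnode or a $(5,2)$-cusp.

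**Lemma 8.** *For any model, $\Phi=(f,g)$ is the normalisation of a projective quartic $\mathcal C$ whose delta invariants sum to $4-m$. A point that is the image of $n$ special points has $\delta\ge n(2n-1)$.*

*In particular, if $m=2$ there are at most two special points. If there are two, then $f$ embeds $\Gamma$ as two disjoint smooth Jordan curves, and the Jacobian $|f'|^2-|g'|^2$ of $v$ is nonzero at both points.*

*Proof.* The line at infinity pulls back to the divisor $\alpha+\alpha^*+\beta+\beta^*$. These points map to the four distinct directions $[1:\tau]$, $[\tau:1]$, $[0:1]$, $[1:0]$. So $\mathcal C$ has degree $4$ and $\Phi$ is birational. The genus formula gives $\sum\delta=3-(m-1)$.

A special point $\xi$ satisfies $\Phi(\xi)=\Phi(\xi^*)$, so it contributes two branches. If $m=2$ and there are two special points, their images are therefore two ordinary nodes, and $\mathcal C$ has no other singularity. Hence $\Phi=(f,\bar f)$ embeds $\Gamma$. The branches at a node have tangents $(f',g')$ and $(\overline{g'},\overline{f'})$, and they are transversal. This gives the last claim. ∎

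**Proposition 9.** *(a) If $\Omega$ is connected, there is a balanced model with parameters $(p,q,T)$ that maps $\Sigma_+$ conformally onto $\Omega$, and $h=H\circ f$.*

*(b) If a balanced model is univalent on $\Sigma_+$, its parameters satisfy $T>q$. If moreover $h\ge0$ and the parameters are those of $Q$, then $f(\Sigma_+)=\Omega$.*

*Proof.* (a) By (F2) there is a conformal map $f$ from some $\Sigma_+$ onto $\Omega$, continuous up to $\Gamma$. Let $\alpha$ and $\beta$ be the preimages of $\infty$ and $p$. Since $S=\bar z$ on $\partial K$, the formula $f(\xi^*)=\overline{S(f(\xi))}$ extends $f$ meromorphically to $\Sigma$. Then $g=S\circ f$ on $\Sigma_+$, and the claims follow.

(b) Let $K'$ be the complement of $f(\Sigma_+)$, so that $\partial K'=f(\Gamma)$. By Lemma 8, apart from finitely many points this boundary is smooth and is traversed once. By (8), one side of it lies in $K'$. Thus $K'$ is the closure of its interior, and its mass $T-q$ is positive. Apply Lemma 6 with $H'=h\circ f^{-1}$ and $S'=g\circ f^{-1}$. ∎

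**Proposition 10.** *Suppose $\Omega$ is connected, $K$ has $m$ components, and there are $j$ outposts. Then the model of Proposition 9(a) has at least $m+j$ special points with $h>0$, and*
$$2m+2j+\sum_{P\in\Phi(\Gamma)}\delta_P\le4.\tag{10}$$
*Every singular point of $\mathcal C$ on $\Phi(\Gamma)$ has $\delta\ge2$.*

*Proof.* Special points correspond to critical points of $H$ in $\Omega$. These include the outposts, and they are finite in number by Lemma 8.

Take $\varepsilon>0$ smaller than every positive critical value. By the maximum principle, each component of $\{H>\varepsilon\}$ in the sphere contains $p$ or $\infty$. These two points can be joined by a path on which $H>0$. So $\{H>\varepsilon\}$ is connected for small $\varepsilon$. Then $\{H\le\varepsilon\}$ is a union of $n$ disjoint smooth discs, and $n\ge m+j$ for small $\varepsilon$.

The gradient of $H$ has winding number $1$ around each disc, around $p$, and on a large circle. So its indices in $\{H>\varepsilon\}$ sum to $-n$. By Lemma 7 this set contains at least $m+j$ critical points.

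With the outposts, there are at least $m+2j$ special points. Their images are not on $\Phi(\Gamma)$, because $f(\Sigma_+)\cap\partial K=\emptyset$. Lemma 8 now gives (10).

For the same reason, and by symmetry, all preimages of a point of $\Phi(\Gamma)$ lie on $\Gamma$. Near an ordinary node the winding number in (8) would take three values, contradicting univalence.

It remains to exclude an ordinary cusp. This fact is classical for the obstacle problem, and we include the argument. After a rigid motion, there is a local coordinate $w$ with $\Sigma_+=\{\operatorname{Im}w>0\}$ and
$$f=w^2+i\mu w^3+O(w^4),\qquad g=w^2-i\mu w^3+O(w^4),\qquad \mu\in\mathbb R\setminus\{0\}.$$
A small $x>0$ has the two preimages $w=\pm\sqrt x-i\mu x/2+O(x^{3/2})$, so univalence forces $\mu>0$. The point $-x$ has the preimage $w=i\sqrt x+O(x)$. Hence $\partial H(-x)=f-g=2\mu x^{3/2}+O(x^2)$. This gives $H(-x)<0$, a contradiction. ∎

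### Proof of Theorem 1

If $D\subset E$, then $K=E\setminus D$ by [2, Proposition 2.1], and $\Omega$ is disconnected.

Conversely, suppose $\Omega$ is disconnected. By the maximum principle each component contains $p$ or $\infty$, so there is exactly one bounded component $U$, and $p\in U$. Apply Lemma 6 to $K\cup U$ with $H'=H$, $q'=0$ and $t'=T$. The elliptic law gives $K\cup U=E$. The function $H-qL(|z-p|^2/q)$ is superharmonic in $D$ and nonnegative on $\partial D$. So $H>0$ in $D$, and $D\subset U\subset E$.

If $\Omega$ is connected, (10) gives $m\le2$. When $m=2$ it also excludes outposts and boundary singularities. This proves the trichotomy.

In Phase I, (1) holds with $\ell=0$. In the other phases put
$$P_0(z,w)=\big((z-p)(w-\bar p)-q\big)\big((w-\tau z)(z-\tau w)-tT\big).$$
By (7), the first factor of $P_0(f,g)$ vanishes at $\beta,\beta^*$, and the second vanishes at $\alpha,\alpha^*$. So $P_0(f,g)$ has at most simple poles.

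Normalise the equation $P$ of $\mathcal C$ to have the same quartic part as $P_0$. If $P-P_0$ had degree $2$ or $3$, its leading form would vanish in all four directions at infinity, which is impossible. So $\ell=P-P_0$ is affine. The function $\ell(z,\bar z)$ is real on $\partial K$, and hence everywhere.

The zeros of $P(z,\bar z)$ are $\partial K$ and the finitely many images of special points. Therefore $P>0$ on the rest of the connected set $\Omega$. Since $P$ changes sign across smooth points of $\partial K$, it is negative on $\operatorname{int}K$. ∎

## 4. Two components

Consider a model with $m=2$ and $df\neq0$ on $\Gamma$. Let $\operatorname{rot}_j$ be the rotation number of $f(\Gamma_j)$, and let $n$ be the number of zeros of $df$ in $\Sigma_+$. Then
$$\operatorname{rot}_1+\operatorname{rot}_2=2-n=-\sum_{\xi\text{ special}}\operatorname{ind}_\xi v.\tag{11}$$
To see this, realise $\Sigma_+$ as an exterior domain with $\alpha=\infty$. The first equality is the argument principle for $f'$. At distance $\varepsilon$ from $\Gamma_j$ we have $v(\xi)=f(\xi)-f(\xi^*)=2\varepsilon f'\mathbf n+O(\varepsilon^2)$, where $\mathbf n$ is the unit normal. So $v$ winds $\operatorname{rot}_j$ times there. It winds once around $\beta$, where $v\sim-\bar g$. It winds once on a large circle, where $v\sim f-\tau\bar f$. This gives the second equality.

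**Lemma 11.** *Consider a balanced model with $m=2$ and the parameters of $Q$. Suppose that one of the following holds:*

*(i) $df$ has no zero on $\Sigma_+\cup\Gamma$;*

*(ii) there are two special points, and the Jordan curves $f(\Gamma_1)$ and $f(\Gamma_2)$ have the same orientation.*

*Then $f$ maps $\Sigma_+$ conformally onto $\Omega$.*

*Proof.* Under (i), the indices in (11) sum to $-2$. By Lemmas 7 and 8 there are exactly two special points, and the boundary curves are Jordan curves. By (11) both have rotation number $1$. So (i) implies (ii).

Under (ii), both orientations are positive, because the signed areas sum to $T-q>0$. The count in (8) is nonnegative, so the curves are not nested. Then (8) shows that $f$ is univalent.

By (11), both special points have index $-1$. By Lemma 7, $h$ has no local minimum in $\Sigma_+$. It vanishes on $\Gamma$ and tends to $+\infty$ at $\alpha$ and $\beta$, so $h\ge0$. Apply Proposition 9(b). ∎

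### Proof of Theorem 2

Every doubly connected $\Sigma_+$ is conformally equivalent to the complement of two real intervals $J$, with $\alpha$ sent to $\infty$. Indeed, take a round annulus with $\alpha>0$. The normalised horizontal slit map with pole at $\alpha$ is unique, so it commutes with conjugation. Both slits are therefore real.

This coordinate $\xi$ extends to the torus $\Sigma$ with simple poles only at $\alpha,\alpha^*$. By Riemann–Roch it is unique up to a real affine map. Translate so that $\sum e_j=0$.

The double is the curve $Y^2=\prod(\xi-e_j)$, with involution $(\xi,Y)\mapsto(\bar\xi,-\bar Y)$. Let $b$ be the coordinate of $\beta$. By Riemann–Roch, the functions with at most simple poles at $\alpha,\alpha^*,\beta^*$ are spanned by
$$1,\qquad \xi,\qquad \frac{Y-Y(\bar b)}{\xi-\bar b}.$$
So any model has the form (2) for some complex numbers $\lambda,\nu,z_0$. At infinity,
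$$f=(\lambda+\nu)\xi+z_0+\nu\bar b+\frac{\nu(\bar b^2-d-Y(\bar b))}{\xi}+O(\xi^{-2}),$$
$$g=(\bar\lambda-\bar\nu)\xi+\bar z_0-\bar\nu b-\frac{\bar\nu(b^2-d+Y(b))}{\xi}+O(\xi^{-2}).$$

Write $\lambda+\nu=2\Lambda$ and scale $\xi$ so that $|\Lambda|=1$. The only remaining freedom is $\xi\mapsto-\xi$. The terms of order $\xi$ and $1$ in (7) say that
$$\bar\lambda-\bar\nu=2\tau\Lambda,\qquad \bar z_0-\tau z_0=\bar\nu b+\tau\nu\bar b.$$
These are equivalent to the stated formulas for $\lambda,\nu,z_0$. The rest of (7) is (3). By (9), the model is balanced exactly when (4) holds.

In the local coordinate $\sqrt{\xi-e_j}$ we have $df\ne0$ at $e_j$, because $\nu\neq0$. So regularity is condition (i) of Lemma 11, and that lemma proves sufficiency. Propositions 9(a) and 10 prove necessity. Uniqueness follows from the uniqueness of $K$ and of the coordinate $\xi$. ∎

### Proof of Corollaries 3 and 4

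**Step 1: symmetric data.** Let $\Lambda=1$, $J=-J$ and $b=i\chi$ with $\chi$ real. Put
$$V=\xi^2+\chi^2,\quad V_-=e_3^2+\chi^2,\quad V_+=e_4^2+\chi^2,\quad \Pi=\sqrt{V_+V_-},\quad r_\pm=\sqrt{V_+}\pm\sqrt{V_-}.$$
Then $Y^2=(V-V_+)(V-V_-)$ and $Y(\pm b)=-\Pi$. Also $f'(b)=1+\tau+(1-\tau)(V_++V_-)/(2\Pi)$. So (3) becomes
$$p=\frac{4i\tau\chi}{1+\tau},\qquad T-q=2\tau(1-\tau)r_-^2,\qquad T+q=2(1-\tau)r_+^2.\tag{12}$$

**Step 2: which data occur on the axes.** The reflections $z\mapsto\pm\bar z$ change a datum into $(\pm\bar\Lambda,J,\bar b)$. By the uniqueness in Theorem 2, we may assume that the datum is one of the following.

- For real $p$: either $\Lambda=1$ and $b\in\mathbb R$, or $\Lambda=i$, $J=-J$ and $b\in i\mathbb R$.
- For imaginary $p$: either $\Lambda=i$ and $b\in\mathbb R$, or $\Lambda=1$, $J=-J$ and $b\in i\mathbb R$.

When $\Lambda=i$, the quantities $f/i$, $q$ and $T$ are given by the formulas for $\Lambda=1$ with $\tau$ replaced by $-\tau$. In the symmetric case (12) then gives $T-q<0$, which is impossible.

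Now let $b$ be real and $\Lambda\in\{1,i\}$. The function $\tilde f=f/\Lambda$ is univalent, commutes with conjugation, and satisfies $\tilde f\sim2\xi$ at infinity. So it preserves the upper half-plane and increases on each interval of $\mathbb R\setminus J$. Since $q=-2|\nu|Y(b)\tilde f'(b)>0$, we get $Y(b)<0$, that is, $e_2<b<e_3$.

The three intervals have disjoint images, so $\tilde f(e_1)\le\tilde f(e_2)$ and $\tilde f(e_3)\le\tilde f(e_4)$. By (2), this says that
$$(e_1-b)(e_2-b)\ge|\nu/\lambda|\,|Y(b)|,\qquad (e_3-b)(e_4-b)\ge|\nu/\lambda|\,|Y(b)|.$$
The product of the left sides is $Y(b)^2$. Hence $|\nu|\le|\lambda|$, which excludes $\Lambda=i$.

**Step 3: real $p$.** Let $\Lambda=1$ and $e_2<b<e_3$. Put $R=\sqrt{-\sigma Y(b)}$ and
$$X=\frac{f+g}2=(1+\tau)\Big(\xi+b+\frac{R^2}{\xi-b}\Big),\qquad Z=\frac{f-g}2=\frac{(1-\tau)Y}{\xi-b}.$$
Then $g\,df-f\,dg=2\,d(XZ)-4Z\,dX$. So (3) and (4) are the equations of Corollary 3. It remains to show that every solution satisfies condition (ii) of Lemma 11.

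Consider the following path. It goes from the point of $[e_3,e_4]$ nearest to $b+R$ along the real axis to $b+R$. It then follows the upper semicircle $|\xi-b|=R$ to $b-R$. Finally it goes along the real axis to the nearest point of $[e_1,e_2]$.

Along this path $X$ is real and strictly decreasing. On $J$ we have $\operatorname{Re}(XZ)=0$. So (9) and balance give $\int\operatorname{Re}Z\,dX=0$ along the path. Thus $\operatorname{Re}Z$ vanishes at an interior point of the path. On $\mathbb R\setminus J$ the function $Z$ is real and nonzero, so this zero $\xi_0$ lies on the open semicircle.

Since $v=2i\operatorname{Im}X+2\operatorname{Re}Z$, both $\xi_0$ and $\bar\xi_0$ are special points. By symmetry and Lemma 8 they have the same index $\pm1$. By (11) the two boundary curves have the same orientation. This proves Corollary 3.

**Step 4: imaginary $p$.** For $p=is$, (12) gives
$$\chi=\frac{(1+\tau)s}{4\tau},\qquad r_-^2=\frac{1+\tau}{2\tau},\qquad r_+^2=\frac{(1+\tau)(1+2c)}2.$$
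These values come from numbers $0<e_3<e_4$ exactly when $2|\chi|<r_+-r_-$. This is (5), which is therefore necessary.

Assume (5). The symmetry $\xi\mapsto-\bar\xi$ exchanges the slits. It shows that the model is balanced and that the two boundary curves have equal signed areas.

On the line $\xi=iy$ the function $v/i$ is real. It tends to $\pm\infty$ as $y\to\pm\infty$, and it behaves like $-2(1-\tau)\Pi/(y-\chi)$ near $y=\chi$. So there is a special point on each side of $b$, and Lemma 11(ii) applies.

On $J$ the function $Y$ is imaginary. Hence $\zeta=(Y+\Pi)/(\xi+i\chi)$ satisfies
$$|\zeta|^2=V_++V_--V,\qquad \operatorname{Re}\big((\xi+i\chi)\zeta\big)=\Pi.$$
For $\zeta_\pm=\xi-i\chi\pm\zeta$ it follows that
$$|\zeta_\pm|=r_\pm,\qquad \operatorname{Im}(\zeta_++\zeta_-)=-2\chi,\qquad f=p+\zeta_++\tau\zeta_-.$$
Writing $f=x+iy$, we obtain
$$\operatorname{Im}\zeta_+=\frac y{1-\tau}-\frac s2,\qquad \tau\operatorname{Im}\zeta_-=-\frac{\tau y}{1-\tau}-\frac s2.$$
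So $x=\pm M(y)\pm N(y)$.

The inequality $r_+>r_-+2|\chi|$ gives $M^2>N^2/\tau^2$ wherever $N$ is real. These four graphs therefore form two disjoint Jordan curves. They contain the two Jordan curves of $\partial K$, and so they equal $\partial K$. ∎

## 5. Proof of Theorem 5

**Step 1: the form of the map.** In Phase II take $\Sigma_+=\mathbb D$, $\alpha=0$ and $\beta=\bar a$. Rotate $\mathbb D$ so that the residue $r$ of $f$ at $0$ is positive. The poles of $f$ and the leading term of (7) give
$$f=r\Big(\frac1u+\tau u-\frac{\kappa u}{1-au}+d_0\Big),\qquad g=r\Big(u+\frac\tau u-\frac{\bar\kappa}{u-\bar a}+\bar d_0\Big),\qquad\kappa\ne0.$$
Put $k=\kappa(a^{-2}-\tau)$. The rest of (7) says that $p=f(\bar a)$ and
$$d_0-\tau\bar d_0=-\frac\kappa a,\qquad T=r^2(1-\tau^2+\bar k+2\tau\operatorname{Re}\kappa),\qquad q=-r\bar\kappa f'(\bar a)=r^2(\bar k+\eta^2).$$
Thus $k$ is real and nonzero, and $f=rF$.

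The comparison in the proof of Theorem 1 shows that $D\subset\Omega$ in every phase. The Schwarz lemma for $f^{-1}:D\to\mathbb D$ gives
$$\sqrt q\le(1-|a|^2)|f'(\bar a)|=\frac q{r\eta}.$$
So $q\ge r^2\eta^2$, and hence $k>0$.

Conversely, for every $k>0$ the function $F$ is a balanced model with parameters $(F(\bar a),q_0,T_0)$. Write $F=F_0+kF_1$ with $F_0=1/u+\tau u$, and put $v_j(u)=F_j(u)-F_j(1/\bar u)$. Then
$$v_0=(1-|u|^2)\Big(\frac1u-\frac\tau{\bar u}\Big),\qquad kv_1=-\frac{\kappa}{1-|a|^2}\Big(B-\frac1{\bar B}\Big).$$
Differentiating (6), and using $k=\kappa(a^{-2}-\tau)=\bar\kappa(\bar a^{-2}-\tau)$, gives
$$\partial h_0=\bar v_0F_0',\qquad \partial h_1=\bar v_0F_1'+\bar v_1F_0',\qquad \partial h_2=\bar v_1F_1'.$$
All three functions vanish on $|u|=1$. So (6) is the function $h$ of this model.

Call $(a,k)$ *admissible* if $F$ is univalent in $\mathbb D$ and $h\ge0$. By Proposition 9 and the uniqueness of the normalised Riemann map, the formulas in (a) give a bijection from admissible pairs onto Phase II.

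Call $(a,k)$ *strictly admissible* if $F$ is injective with $F'\ne0$ on $\overline{\mathbb D}$, and $h>0$ in $\mathbb D$. Steps 2 and 3 prove the following.

> If $(a,k_1)$ is admissible and $0<k'<k_1$, then $(a,k')$ is strictly admissible.

**Step 2: univalence.** The divided difference of $F$ is
$$\frac{F(u_1)-F(u_2)}{u_1-u_2}=-\frac{(1-\tau u_1u_2)(1-au_1)(1-au_2)+\kappa u_1u_2}{u_1u_2(1-au_1)(1-au_2)}.\tag{13}$$
On $\overline{\mathbb D}^2$ it vanishes exactly when
$$\Psi(u_1,u_2):=\frac{u_1u_2}{(1-\tau u_1u_2)(1-au_1)(1-au_2)}=-\frac1\kappa.$$
In each variable, $\Psi$ is a constant multiple of a function $\psi(u)=u/((1-\mu_1u)(1-\mu_2u))$ with $|\mu_j|<1$. Such a function is starlike on a neighbourhood of $\overline{\mathbb D}$, since
$$\operatorname{Re}\frac{u\psi'}{\psi}=\operatorname{Re}\frac1{1-\mu_1u}+\operatorname{Re}\frac1{1-\mu_2u}-1>0.$$
Using each variable in turn gives $\theta\,\Psi(\overline{\mathbb D}^2)\subset\Psi(\mathbb D^2)$ for $0<\theta<1$. Take $\theta=k'/k_1$. A zero of (13) in $\overline{\mathbb D}^2$ for $k'$ would then give a zero in $\mathbb D^2$ for $k_1$, which is impossible.

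**Step 3: the variational inequality.** Let $\varphi(x)=1/x-x+2\log x$. It is positive on $(0,1)$, because $\varphi(1)=0$ and $\varphi'=-(1-1/x)^2$. From (6) and the formulas for $v_0,v_1$,
$$h_0=\tfrac12|v_0|^2+\tfrac12(1-\tau^2)\varphi(|u|^2),\qquad k^2h_2=\tfrac12|kv_1|^2-\tfrac12\eta^2\varphi(|B|^2).\tag{14}$$
At a special point $v_0+kv_1=0$. Therefore, at such a point,
$$k^2\,\frac{\partial}{\partial k}\Big(\frac hk\Big)=k^2h_2-h_0=-\tfrac12(1-\tau^2)\varphi(|u|^2)-\tfrac12\eta^2\varphi(|B|^2)<0.\tag{15}$$

Suppose that, for $k=k'$, we have $h\le0$ somewhere in $\mathbb D$. Then the minimum of $h/k$ over $[k',k_1]\times\overline{\mathbb D}$ is attained at a point with $k<k_1$ and $|u|<1$. There $\partial h=\bar vF'=0$, and $F'\ne0$ by Step 2. So $u$ is special, and (15) contradicts minimality. This proves the claim.

**Step 4: the admissible interval.** Fix $a$. For small $k$ the function $F$ is univalent, because $\Psi$ is bounded. By (14),
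$$h_0\ge\tfrac12(1-\tau)^2\,\frac{(1-|u|^2)^2}{|u|^2}.$$
The function $h_1$ vanishes to second order on the circle, is $O(1/|u|)$ at $0$, and tends to $+\infty$ at $\bar a$. So $h_1\ge-Ch_0$ for some constant $C$. Since $h_2\ge0$, all small $k$ are admissible.

Admissibility is a closed condition on $(a,k)$, by Hurwitz's theorem. It forces
$$0<T_0-q_0=1-\tau^2+2\tau\operatorname{Re}\kappa-\eta^2,$$
which bounds $k$. So the admissible $k$ form an interval $(0,k_*]$, and those below $k_*$ are strictly admissible.

Strict admissibility is an open condition on $(a,k)$. Indeed, $\Psi(\overline{\mathbb D}^2)$ is compact. The function $h/(1-|u|)^2$ is jointly continuous with values in $(-\infty,\infty]$, and equals $2|F'|^2$ on the circle. Hence $(a,k_*)$ is not strictly admissible. Closedness and openness also show that $k_*$ is upper and lower semicontinuous in $a$.

**Step 5: obstructions.** If $u_1u_2=\omega^2$ with $|\omega|=1$, the numerator in (13) equals
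$$a(1-\tau\omega^2)\big(\omega\gamma(\omega)-u_1-u_2\big).$$
It is nonzero when $u_2=1/a$. This gives three equivalences:

- $\gamma(\omega)=2\cos\theta\in[0,2)$ if and only if $F(\omega e^{i\theta})=F(\omega e^{-i\theta})$, where $0<\theta\le\pi/2$;
- $\gamma(\omega)=2$ if and only if $F'(\omega)=0$;
- $\gamma(\omega)=\rho+1/\rho$ if and only if $\rho\omega$ is special, where $0<\rho<1$.

So an admissible pair is strictly admissible exactly when it has no obstruction. Thus $k_*$ is the least $k$ with an obstruction, and (a) and (b) follow.

For $m=1$, inequality (10) reads $2j+\sum\delta_P\le2$. Every boundary singularity has $\delta\ge2$. So at $k=k_*$ there is exactly one outpost, tacnode or $(5,2)$-cusp. This proves (c).

**Step 6: existence of cusps.** A limit of obstructions is an obstruction. By uniqueness and the continuity of $k_*$, the function $\gamma_*$ is continuous.

Let $a$ be real. By symmetry and uniqueness, the obstruction satisfies $\omega^2=\pm1$. The value $\gamma(i)$ is real only if $\kappa=(1+\tau)(1-a^2)$. That would give $T_0-q_0=-2\tau(1+\tau)a^2<0$. So $\omega=\pm1$. Since $\kappa>0$,
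$$\gamma_*=|a|+\frac1{|a|}+\frac{\kappa}{(1-\tau)|a|}>2.$$

Let $a=iy$ with $y$ real. Then $\kappa<0$ and
$$\operatorname{Im}\gamma(\omega)=\frac{\operatorname{Re}\omega}{y}\Big(\frac{(1-\tau)|\kappa|}{|1-\tau\omega^2|^2}-(1-y^2)\Big).$$
If $|\kappa|<(1-\tau)(1-y^2)$, the only root is $\omega^2=-1$. At $k_*$ there are at least two distinct roots $\omega^2$: one from the obstruction, and one from a special point with $h>0$ (Proposition 10). So $|\kappa|\ge(1-\tau)(1-y^2)$ at $k_*$. When equality holds, $\gamma(1)=0$, so $\omega=1$ is an obstruction. This gives the stated values of $k_*$ and $\gamma_*$.

By the intermediate value theorem, $\gamma_*=2$ somewhere on every path from the real to the imaginary axis. Such an $a$ lies on neither axis. The substitutions $a\mapsto\pm\bar a$ preserve $c$ and send $p$ to $\pm\bar p$. By the injectivity in (a), $p$ lies on neither axis. ∎
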